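\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\Cdil}{\C^*_{\mathrm{dil}}}
\newcommand{\Crot}{\C^*_{\mathrm{rot}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\length}{length}
\renewcommand{\subset}{\subseteq}

\newtheorem{theorem}{Theorem}[section]
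\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Convolution algebras without gluability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A representation $V$ of a reductive group and a Borel-stable subspace $M\subset V$ determine a Steinberg-type variety. Cri\c{s}an showed that, if $(V,M)$ is gluable, its convolution algebra is an intersection of two nil-Hecke algebras. We describe this algebra by poles and residues for every pair $(V,M)$, in Borel--Moore homology and in $K$-theory, and we find the necessary and sufficient condition for Cri\c{s}an's description to hold. In the presence of dilations, we also determine when the algebra is an intersection of any number of nil-Hecke algebras. The description and the criterion extend to loop groups. In particular, they give a residue construction of quantized Coulomb branches at all values of the flavor parameters, which removes a genericity assumption from a theorem of Klyuev.
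\end{abstract}

\section{Introduction}

Let $G$ be a connected complex reductive group, with maximal torus and Borel subgroup $T\subset B$ and Weyl group $W$. Put $S=\C[\mathfrak t]$ and $Q=\C(\mathfrak t)$. The nil-Hecke algebra $\HH$ consists of the elements $f=\sum f_w[w]$ of the skew group algebra $Q[W]$ that map $S$ into itself.

By a \emph{pair} $(V,M)$ we mean a finite dimensional representation $V$ of $G$ together with a $B$-stable subspace $M$. It defines the bundle $\tM=G\times^BM$, the variety $Z=\tM\times_V\tM$ and the convolution algebra $H^G_\bullet(Z)$. Let $\Pi_M$ be the product of the non-zero weights of $M$, and put $\HH_M=\HH\cap\Pi_M^{-1}\HH\Pi_M$. For $w\in W$, let $E_w$ and $E'_w$ be the products of all weights of $wM/(M\cap wM)$ and of $M/(M\cap wM)$ respectively. The pair is \emph{gluable} if $E_w$ and $E'_w$ are coprime for each $w$. Cri\c{s}an \cite[Theorem 3.3]{Cr} proved that $H^G_\bullet(Z)\cong\HH_M$ for gluable pairs. We compute $H^G_\bullet(Z)$ for all pairs.

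Consider the algebra $\bigoplus_{w\in W}Q\,r_w$ with relations
$$r_wg=w(g)r_w\quad(g\in Q),\qquad r_yr_z=\frac{E_y\,y(E_z)}{E_{yz}}\,r_{yz}.$$
The fraction is cancelled weight by weight, after which it is a polynomial. If $\alpha$ is a positive root and $s_\alpha w<w$, then cancelling weights that agree modulo $\alpha$ turns $E_w/E_{s_\alpha w}$ into a polynomial $\kappa_{\alpha,w}$ on $\ker\alpha$, which may be zero (Lemma \ref{semicontinuity}). Our main result is the following.

\begin{theorem}[Theorem \ref{finite_main}]\label{intro_main}
For every pair $(V,M)$, the algebra $H^G_\bullet(Z)$ is isomorphic to the algebra of sums $\sum c_wr_w$ such that the only singularities of the $c_w$ are simple poles on root hyperplanes, and
$$\Res_\alpha c_{s_\alpha w}+\kappa_{\alpha,w}\Res_\alpha c_w=0\qquad\text{for all $\alpha>0$ and $w$ with $s_\alpha w<w$.}$$
\end{theorem}

This allows us to decide exactly when two nil-Hecke algebras suffice. Call the pair \emph{weakly gluable} if, for each $w$, we have $E_w\ne0$, and every common irreducible factor of $E_w$ and $E'_w$ is a positive root $\alpha$ with $s_\alpha w<w$ that divides each of them exactly once.

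\begin{theorem}[Corollary \ref{finite_criterion}]\label{intro_criterion}
The rings $H^G_\bullet(Z)$ and $\HH_M$ are isomorphic if and only if $(V,M)$ is weakly gluable.
\end{theorem}

The main case of \cite{Cr} is that of a group $G=G'\times\Cdil$, where $\Cdil=\C^*$ scales $V$. There, weak gluability is the same as gluability, so the hypothesis of \cite[Theorem 1.1]{Cr} is necessary. One can still ask for an intersection of more than two algebras.

\begin{theorem}[Theorems \ref{many_copies} and \ref{finite_main}]\label{intro_many}
Let $G=G'\times\Cdil$. For every pair, $H^G_\bullet(Z)$ is the algebra of those $f\in\HH$ for which $E_w$ divides the numerator of $f_w$ for all $w$. It is an intersection of conjugates of $\HH$ in $Q[W]$ if and only if $(wM)_\lambda=M_\lambda$ whenever $w$ fixes the weight $\lambda$. In that case $|W|$ conjugates suffice, and for $G'=SL_2^n$ this bound is attained.
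\end{theorem}

Theorems \ref{intro_main} and \ref{intro_criterion} also hold in $K$-theory, and the first assertion of Theorem \ref{intro_many} holds with integer coefficients. For loop groups we prove Theorem \ref{intro_main}, and Theorem \ref{intro_criterion} for the natural map to $\HH_M$, in both Iwahori and spherical versions. We also give a negative answer to the question in \cite[Remark 2.9]{Cr}: the algebra $\HH_\Sigma$ attached to a collection of weights need not even be free over $S$.

Residue constructions of Hecke algebras go back to Ginzburg, Kapranov and Vasserot \cite{GKV}, and the gluing construction to Teleman \cite{Tel} and Gannon--Webster \cite{GW}. Apart from \cite{Cr}, the closest work is that of Klyuev \cite{Kly}. He describes the quantized Coulomb branch, which is the spherical case with $M=N(\OO)$, provided that no matter factor cancels against a root; this holds for generic flavors. The first assertion of Theorem \ref{intro_many} is the analogue of his theorem for arbitrary pairs, and its proof is the leading term argument used in \cite{Cr,Kly}. The factors $\kappa_{\alpha,w}$ are what allow us to treat cancellations. The elements $r_w$ are modelled on the abelian Coulomb branch of \cite[\S4]{BFN}, deformation by dilations is used as in \cite{Tel}, and reduction to codimension one follows \cite{GKM} and \cite[Theorem 5.26]{BFN}. For commutative Coulomb branches, Webster \cite{Web} has given a description by blowups that needs no gluability.

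Our residue conditions are not claimed to suffice after a specialization in which distinct roots acquire common factors, such as $\hbar=0$. Such specializations are covered by Theorem \ref{finite_main}(b) if dilations are retained. Otherwise we obtain only a recursively computed basis (Corollary \ref{explicit_basis}).

Section \ref{section_algebra} defines the algebra given by the residue conditions and compares it with intersections of nil-Hecke algebras. Section \ref{section_finite} identifies it with the convolution algebra of $Z$. Section \ref{section_affine} treats loop groups and Coulomb branches.

\section{Algebra}\label{section_algebra}

\subsection*{Preliminaries on nil-Hecke algebras}

Let $\K=\C((\varpi))$ and $\OO=\C[[\varpi]]$. The group $\GG$ is either $G$ (\emph{finite type}) or $(G(\K)\rtimes\Crot)\times F$ (\emph{affine type}), where $F$ is a possibly trivial torus. Let $\TT\subset\BB$ be its maximal torus and its Borel or Iwahori subgroup. Write $\X=X^*(\TT)$, let $\Phi_+$ be the set of positive real roots, and let $W$ be the Weyl group, which is the extended affine Weyl group in affine type. For $\alpha\in\Phi_+$, we have $s_\alpha w<w$ if and only if $w^{-1}\alpha<0$. We say that $\GG$ \emph{contains dilations} if it has a direct factor $\Cdil$ that scales the representations under consideration. The identity character of this factor is denoted by $\epsilon$.

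Fix $\Bbbk\in\{\Z,\C\}$. We treat two theories together:
$$\text{homology: } S=\operatorname{Sym}(\Bbbk\otimes\X),\ \ x_\lambda=\lambda;\qquad\quad K\text{-theory: } S=\Bbbk[\X],\ \ x_\lambda=1-e^{-\lambda}.$$
In both, $S$ is a unique factorization domain, $x_{\lambda+\alpha}\equiv x_\lambda \pmod{x_\alpha}$, and $x_{-\lambda}=-u_\lambda x_\lambda$ for a unit $u_\lambda\equiv1\pmod{x_\lambda}$. We also call $x_\alpha$ a root. Except in integral homology, $x_\lambda$ is squarefree for $\lambda\neq0$, and $x_\lambda,x_\mu$ are coprime for linearly independent $\lambda,\mu$. In those cases the positive roots are pairwise coprime. Put $Q=\operatorname{Frac}S$ and
$$S^\circ=S[x_\beta^{-1}:\beta\in\Phi_+],\qquad S^\alpha=S[x_\beta^{-1}:\beta\in\Phi_+\setminus\{\alpha\}],\qquad \Delta_w=\prod_{\alpha\in\Phi_+,\ s_\alpha w<w}x_\alpha .$$

The nil-Hecke algebra $\HH\subset Q[W]$ is generated by $S$, by the elements $\partial_i=x_{\alpha_i}^{-1}([s_i]-1)$ for simple roots $\alpha_i$, and by the $[\omega]$ with $\ell(\omega)=0$. We use the following theorem of Kostant and Kumar \cite{KK1,KK2,Ku}. Sending the class of the fixed point $w\BB$ to $[w]$ identifies the $\TT$-equivariant homology, or $K$-theory, of $\GG/\BB$ with $\HH$. The Schubert classes become a basis over $S$ of the form
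\begin{equation}\label{Dw}
D_w\in\Delta_w^{-1}[w]+\sum_{y<w}S^\circ[y].
\end{equation}
These are the Demazure operators, up to a normalization which does not affect $\HH$.

The next lemma is from \cite{GKV}. We include a proof that covers all our coefficient rings.

\begin{lemma}\label{GKV}
If $f\in\HH$, then for all $w\in W$ and $\alpha\in\Phi_+$,
\begin{equation}\label{GKV_conditions}
f_w\in S^\circ,\qquad x_\alpha f_w\in S^\alpha,\qquad f_w+f_{s_\alpha w}\in S^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
The conditions hold for $1$. They are preserved by right multiplication by $[\omega]$, and by $g\in S$, since $s_\alpha w(g)\equiv w(g)\pmod{x_\alpha}$. Put $\beta=w\alpha_i$, so that $(f\partial_i)_w=f_{ws_i}/x_{-\beta}-f_w/x_\beta$. If $\beta\ne\pm\alpha$, the denominators are units of $S^\alpha$, and their classes modulo $x_\alpha$ are unchanged when $w$ is replaced by $s_\alpha w$. If $\beta=\pm\alpha$, then $ws_i=s_\alpha w$ and $(f\partial_i)_{s_\alpha w}=-(f\partial_i)_w$, while $x_\beta(f\partial_i)_w=-u_\beta^{-1}f_{s_\alpha w}-f_w\in S^\alpha$. In both cases $f\partial_i$ satisfies \eqref{GKV_conditions}.
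\end{proof}

\subsection*{Definition and properties of $\A_M$}

Let $V$ be a representation of $\GG$ and $M\subset V$ a $\BB$-stable subspace. In finite type $V$ is finite dimensional. In affine type we keep the standing assumptions of \cite[\S4]{Cr}: the weight spaces of $V$ are finite dimensional, $M$ is closed, and for each Schubert variety $Y$ there is a closed $\BB$-stable subspace $M^0\subset M$ of finite codimension such that $gM^0\subset M$ whenever $g\BB\in Y$. Define
$$d_\lambda(w)=\dim\Big(\frac{wM}{M\cap wM}\Big)_\lambda,\qquad d'_\lambda(w)=\dim\Big(\frac{M}{M\cap wM}\Big)_\lambda,$$
$$E_w=\prod_\lambda x_\lambda^{d_\lambda(w)},\qquad E'_w=\prod_\lambda x_\lambda^{d'_\lambda(w)}.$$
The products are finite, and $0^0=1$. Note that $d_\lambda(w)-d'_\lambda(w)=\dim(wM)_\lambda-\dim M_\lambda$.

Let $S^\circ_M[W]$ be the free left $S^\circ$-module on symbols $r_w$, with multiplication
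$$r_wg=w(g)r_w,\qquad r_yr_z=\prod_\lambda x_\lambda^{\,d_\lambda(y)+d_{y^{-1}\lambda}(z)-d_\lambda(yz)}\ r_{yz}.$$
The exponents are non-negative, because $\dim U_3/(U_1\cap U_3)\le\dim U_2/(U_1\cap U_2)+\dim U_3/(U_2\cap U_3)$ for the $\lambda$-weight spaces $U_1,U_2,U_3$ of $M,yM,yzM$. They form a coboundary, so the product is associative. There is a ring homomorphism
$$\theta:S^\circ_M[W]\to Q[W],\qquad r_w\mapsto E_w[w].$$

\begin{lemma}\label{semicontinuity}
Let $\alpha\in\Phi_+$ and $y=s_\alpha w<w$. For each class $\nu\in\X/\Z\alpha$,
$$k_\nu:=\sum_{\lambda\in\nu}\big(d_\lambda(w)-d_\lambda(y)\big)=\sum_{\lambda\in\nu}\big(d'_\lambda(w)-d'_\lambda(y)\big)\ \ge\ 0 .$$
\end{lemma}

\begin{proof}
The two sums differ by $\sum_{\lambda\in\nu}n_\lambda$, where
\begin{equation}\label{n_lambda}
n_\lambda=\dim(wM)_\lambda-\dim(yM)_\lambda .
\end{equation}
This is zero, since $n_{s_\alpha\lambda}=-n_\lambda$ and $s_\alpha$ preserves $\nu$.

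The group $\ker\alpha\subset\TT$ has character group $\X/\Z\alpha$, and it commutes with the root subgroups $U_{\pm\alpha}$. For $g$ in the group generated by $\TT$ and $U_{\pm\alpha}$, let $\operatorname{rk}(g)$ be the rank of the map $yM\to V/M$, $m\mapsto gm$, on $\nu$-isotypic components. Then $k_\nu=\operatorname{rk}(\dot s_\alpha)-\operatorname{rk}(1)$. Since $\alpha$ and $y^{-1}\alpha$ are positive, $\TT U_\alpha$ preserves both $M$ and $yM$. Every non-trivial element of $U_{-\alpha}$ lies in $\TT U_\alpha\dot s_\alpha U_\alpha$, so it has rank $\operatorname{rk}(\dot s_\alpha)$. A minor which is non-zero at $1$ is non-zero at a general point of $U_{-\alpha}$. Hence $\operatorname{rk}(1)\le\operatorname{rk}(\dot s_\alpha)$.
\end{proof}

Choose a representative $\lambda(\nu)$ of each class and put $\kappa_{\alpha,w}=\prod_\nu x_{\lambda(\nu)}^{k_\nu}\in S$. Modulo $x_\alpha$, this is independent of the choices, and
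\begin{equation}\label{congruence}
E_w\equiv\kappa_{\alpha,w}E_{s_\alpha w},\qquad E'_w\equiv\kappa_{\alpha,w}E'_{s_\alpha w}\pmod{x_\alpha}.
\end{equation}

\begin{definition}
Let $\A_M$ be the $S$-module of those $c=\sum c_wr_w\in S^\circ_M[W]$ which satisfy
\begin{equation}\label{R}
x_\alpha c_w\in S^\alpha,\qquad c_{s_\alpha w}+\kappa_{\alpha,w}c_w\in S^\alpha
\end{equation}
for all $\alpha\in\Phi_+$ and all $w$ with $s_\alpha w<w$.
\end{definition}

In homology over $\C$, these are the conditions of Theorem \ref{intro_main}. That $\A_M$ is then a subring will follow from geometry.

A \emph{specialization} of $S$ is a quotient $\bar S=S/I$ such that $I$ is generated by $W$-invariant elements, $\bar S$ is a unique factorization domain, and no root lies in $I$. We allow $I=0$. The definitions above make sense over $\bar S$ and give $\A_M(\bar S)\subset\bar S^\circ_M[W]$. Reduction modulo $I$ maps $\A_M$ into $\A_M(\bar S)$. We write $\bar\HH$ for the image of $\HH$ in $\bar S^\circ[W]$. By \eqref{Dw}, it is free over $\bar S$ with basis $\{D_w\}$.

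\begin{lemma}\label{two_directions}
Let $c\in S^\circ_M[W]$.
\begin{enumerate}
\item[(a)] If $c\in\A_M$, then $\sum c_wE_w[w]$ and $\sum c_wE'_w[w]$ satisfy \eqref{GKV_conditions}.
\item[(b)] If every $E_w$ is coprime to every root and $\theta(c)\in\HH$, then $c\in\A_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y=s_\alpha w<w$ and $\kappa=\kappa_{\alpha,w}$ we have
$$E_yc_y+E_wc_w=E_y(c_y+\kappa c_w)+(E_w-\kappa E_y)c_w,$$
and the same identity holds for $E'$. By \eqref{congruence}, the last term lies in $S^\alpha$ as soon as $x_\alpha c_w$ does. This proves (a). In (b), an element of $S^\circ=S^\alpha[x_\alpha^{-1}]$ lies in $S^\alpha$ if its product with some $E_z$ does. Using Lemma \ref{GKV}, apply this first to $x_\alpha c_w$ and then to $c_y+\kappa c_w$.
\end{proof}

\begin{lemma}\label{leading}
Suppose that the positive roots are pairwise coprime in $\bar S$. Then any family of elements $b_w\in\A_M(\bar S)$, $w\in W$, with $b_w\in\Delta_w^{-1}r_w+\sum_{y<w}\bar S^\circ r_y$ is a basis of $\A_M(\bar S)$.
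\end{lemma}

\begin{proof}
Linear independence is clear. Let $c\in\A_M(\bar S)$, and let $w$ be maximal in its support. If $s_\alpha w<w$, then $x_\alpha c_w\in\bar S^\alpha$. If $s_\alpha w>w$, then $c_{s_\alpha w}=0$, and \eqref{R} for the element $s_\alpha w$ gives $c_w\in\bar S^\alpha$. So $\Delta_wc_w$ lies in $\bar S^\circ$ and in every $\bar S^\alpha$. By coprimality, it lies in $\bar S$. Subtract $\Delta_wc_wb_w$ from $c$, and use induction on the size of the Bruhat order ideal generated by the support.
\end{proof}

Taking $M=0$ and $b_w=D_w$, we recover the fact that \eqref{GKV_conditions} characterizes $\HH$ when the positive roots are pairwise coprime.

\subsection*{Comparison with $\HH_M$}

For the rest of this section, $\Bbbk=\C$. Put $\rho_w=\prod_{\lambda\ne0}x_\lambda^{d_\lambda(w)-d'_\lambda(w)}$. This is the ratio $\Pi_{wM}/\Pi_M$, and it makes sense also in affine type. Since $d_0(w)=d'_0(w)$, we have $E_w=\rho_wE'_w$. The algebra $\HH\cap\Pi_M^{-1}\HH\Pi_M$ of \cite{Cr} is
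$$\HH_M=\Big\{f\in\HH\ \Big|\ \sum f_w\rho_w^{-1}[w]\in\HH\Big\}.$$

\begin{definition}
The pair $(V,M)$ is \emph{weakly gluable} if for every $w$ we have $E_w\ne0$, and every prime of $S$ that divides both $E_w$ and $E'_w$ divides $\Delta_w$ and has multiplicity one in both $E_w$ and $E'_w$.
\end{definition}

If $\GG$ contains dilations, then each weight $\lambda$ of $V$ has $\epsilon$-coefficient $1$, so $x_\lambda$ is a prime that divides no root. Weak gluability is then equivalent to gluability.

\begin{theorem}\label{criterion}
We have $\theta(\A_M)\subset\HH_M$. The map $\theta:\A_M\to\HH_M$ is bijective if and only if $(V,M)$ is weakly gluable.
\end{theorem}

\begin{proof}
The inclusion follows from Lemma \ref{two_directions}(a). If some $E_w$ is zero, then $\theta$ kills $r_w\in\A_M$. So assume that all $E_w$ are non-zero. Then $\theta$ is injective.

Let $p$ be a prime element of $S$, with local ring $O$ and valuation $v$. Divide $W$ into blocks: singletons if $p$ divides no root, and pairs $\{w,s_\alpha w\}$ if $p$ divides $x_\alpha$. Each of $\theta(\A_M)$, $\HH_M$ and $\HH$ is defined by requiring, for every $p$ and every block, that the coefficients indexed by the block lie in a certain $O$-lattice. Call these lattices $L_A$, $L_M$ and $L$. The computation in Lemma \ref{two_directions}(a) gives $L_A\subset L_M\subset L$. An element of $L_M$, extended by zero and multiplied by a suitable element of $S$ prime to $p$, lies in $\HH_M$. Thus $\theta(\A_M)=\HH_M$ if and only if $L_A=L_M$ for all primes and blocks.

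For a singleton $\{w\}$, we have $L_A=E_wO$ and $L_M=O\cap(E_w/E'_w)O$. These agree exactly when $p$ is not a common factor of $E_w$ and $E'_w$.

Now let $p$ divide $x_\alpha$, and consider a block $y=s_\alpha w<w$. Put
$$a=v(E_w),\qquad a'=v(E'_w),\qquad b=v(E_y),\qquad b'=v(E'_y).$$
The set of $\lambda$ with $p\mid x_\lambda$ is a union of classes modulo $\Z\alpha$. It has the form $\{0\}\sqcup P\sqcup(-P)$ with $P\subset\QQ_{>0}\alpha$, and $v(x_\lambda)=1$ on $\pm P$. Lemma \ref{semicontinuity} gives $a-b=a'-b'\ge0$. Put $k=a-a'=b-b'$. For $\sigma=\pm1$, let
$$L_\sigma=\{(f_y,f_w)\in Q^2\mid pf_w\in O,\ \sigma f_y+f_w\in O\}.$$
Then $L=L_1$. Both $L_\sigma$ and the lattice defined by \eqref{R} contain $O^2$ with colength one. The lattice $L_A$ is the image of the latter under $\operatorname{diag}(E_y,E_w)$, so
$$\length(L/L_A)=a+b .$$

In the notation of \eqref{n_lambda}, $\rho_w/\rho_y=\prod_{\lambda\ne0}x_\lambda^{n_\lambda}$. This is a product of factors $(x_\lambda/x_{s_\alpha\lambda})^{n_\lambda}$, one for each pair $\{\lambda,s_\alpha\lambda\}$. The ratio $x_\lambda/x_{s_\alpha\lambda}$ is congruent modulo $p$ to $-1$ if $\lambda\in\pm P$, and to $1$ otherwise. Hence $\rho_w/\rho_y\equiv\sigma:=(-1)^{\sum_{\lambda\in P}n_\lambda}$, and
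$$L_M=L\cap\operatorname{diag}(\rho_y,\rho_w)L=L_1\cap p^kL_\sigma .$$
Since $O^2\subset L_{\pm1}\subset p^{-1}O^2$, this intersection is $p^kL_\sigma$ for $k>0$, and $L_1$ for $k<0$. For $k=0$, it is $L_1$ if $\sigma=1$, and $O^2$ if $\sigma=-1$. Therefore $\length(L/L_M)=2\max(k,0)+\delta$, where $\delta=1$ if $(k,\sigma)=(0,-1)$ and $\delta=0$ otherwise. Subtracting, we get
\begin{equation}\label{defect}
\length(L_M/L_A)=\min(a,a')+\min(b,b')-\delta .
\end{equation}

We claim that \eqref{defect} vanishes if and only if
\begin{equation}\label{cases}
\min(a,a')=\min(b,b')=0,\qquad\text{or}\qquad a=a'=1\text{ and }b=b'=0 .
\end{equation}
Necessity follows from $\min(b,b')\le\min(a,a')$ and the definition of $\delta$. The first alternative is sufficient, because a length is non-negative. In the second, $(yM)_\lambda=M_\lambda$ for $\lambda\in\pm P$, and so $(wM)_\lambda=s_\alpha M_{-\lambda}$. The spaces $M_\lambda\cap s_\alpha M_{-\lambda}$ and $M_{-\lambda}\cap s_\alpha M_\lambda$ have the same dimension, which gives $n_\lambda=d_\lambda(w)-d_{-\lambda}(w)$. Hence $\sum_{\lambda\in P}n_\lambda\equiv a=1\pmod2$. So $\delta=1$, and \eqref{defect} vanishes.

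Finally, $p$ divides $\Delta_w$ but not $\Delta_y$. Since $a-a'=b-b'$, condition \eqref{cases} is exactly weak gluability at $p$ for the two elements $y$ and $w$.
\end{proof}

\subsection*{Intersections of more than two copies}

In this subsection we work in homology, and $\GG$ is of finite type and contains dilations. By Lemma \ref{two_directions}, $\theta$ identifies $\A_M$ with
$$\Lambda_M=\{f\in\HH\mid f_w\in E_wS^\circ\text{ for all }w\}.$$

\begin{theorem}\label{many_copies}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\Lambda_M$ is the intersection of a family of algebras $u\HH u^{-1}$ with $u\in Q[W]^\times$.
\item[(ii)] $(wM)_\lambda=M_\lambda$ whenever $w\lambda=\lambda$.
\item[(iii)] There are $N_\GG(\TT)$-stable subspaces $U_z\subset V$, $z\in W$, such that $\Lambda_M=\bigcap_{z}\Pi_{M\cap U_z}^{-1}\HH\,\Pi_{M\cap U_z}$.
\end{enumerate}
For $\GG=SL_2^n\times\Cdil$, there is a pair satisfying these conditions for which any family as in (i) has at least $|W|=2^n$ members.
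\end{theorem}

\begin{proof}
Recall that $\HH$ is the stabilizer in $Q[W]$ of $S\subset Q$; see \cite{GKV} or \cite[Proposition 2.1]{Cr}. So $u\HH u^{-1}$ is the stabilizer of $u.S$, a free $S^W$-module of finite rank. If $u\HH u^{-1}$ contains $S$, then $u.S$ is a fractional ideal of $S$. It is the intersection of its localizations at the height one primes of $S^W$, so it is divisorial, and hence principal. Thus every conjugate of $\HH$ containing $\Lambda_M$ has the form $g^{-1}\HH g$ with $g\in Q^\times$. For $h\in Q$, conditions \eqref{GKV_conditions} give
\begin{equation}\label{single}
h[w]\in g^{-1}\HH g\iff h\in\frac{w(g)}{g}S,\qquad\qquad h[w]\in\Lambda_M\iff h\in E_wS .
\end{equation}
Let $v_\lambda$ denote the order of vanishing along a weight $\lambda$ of $V$. Distinct weights of $V$ are not proportional.

(i)$\Rightarrow$(ii). Suppose that $w\lambda=\lambda$ and $(wM)_\lambda\ne M_\lambda$. These two spaces have the same dimension, so $\lambda$ divides $E_w$. If $g^{-1}\HH g$ contains $\Lambda_M$, it contains $E_w[w]$. As $v_\lambda(w(g)/g)=0$, it also contains $(E_w/\lambda)[w]$, by \eqref{single}. This element is not in $\Lambda_M$.

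(ii)$\Rightarrow$(iii). Let $g$ be a product of weights of $V$. The functions $w(g)/g$ and $s_\alpha w(g)/g$ are units along $\ker\alpha$, and they agree there. Hence $g^{-1}\HH g$ is cut out by the same local conditions as $\HH$, except that at each weight $\lambda$ of $V$ the condition becomes $v_\lambda(f_w)\ge v_\lambda(w(g)/g)$. The same holds for $\Lambda_M$, with the condition $v_\lambda(f_w)\ge d_\lambda(w)$. If $U$ is $N_\GG(\TT)$-stable and $g=\Pi_{M\cap U}$, then
$$v_\lambda(w(g)/g)=\dim(wM\cap U)_\lambda-\dim(M\cap U)_\lambda\le d_\lambda(w),$$
with equality if $U_\lambda=(wM)_\lambda$. Define $U_z$ by $(U_z)_{y\mu}=(yzM)_{y\mu}$ for $\mu$ dominant and $y\in W$. By (ii), this depends only on $y\mu$ and $z$, and $U_z$ is $N_\GG(\TT)$-stable. Given $w$ and $\lambda=y\mu$, equality holds for $z=y^{-1}w$. This proves (iii), which clearly implies (i).

For the last assertion, let $V$ be the sum of $n$ copies of $\C^2\boxtimes\dots\boxtimes\C^2$. Let $M$ be the sum over $i$ of the subspaces of the $i$-th copy in which the $i$-th tensor factor is the highest weight line. Label a weight by the set $J\subset\{1,\dots,n\}$ of its positive coordinates. The group $W$ acts simply transitively on the weights, so (ii) holds. If $\lambda$ and $w^{-1}\lambda$ have labels $J$ and $J'$, then $d_\lambda(w)=|J'\setminus J|$.

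Suppose that $\Lambda_M$ is a finite intersection $\bigcap_jg_j^{-1}\HH g_j$, and let $m_j(J)$ be the order of $g_j$ along the weight labelled $J$. By \eqref{single},
$$|J'\setminus J|=\max_j\big(m_j(J')-m_j(J)\big)\qquad\text{for all }J,J'.$$
Given $J$, choose $j$ attaining the maximum for the complement $J'=J^c$. For any $K$, we have $|K\setminus J|+|J^c\setminus K|=|J^c|$, which forces $m_j(K)-m_j(J)=|K\setminus J|$. So $J=\{i\mid m_j(\{i\})=m_j(\emptyset)\}$ is determined by $j$, and there are at least $2^n$ indices.
\end{proof}

\subsection*{An algebra $\HH_\Sigma$ that is not free}

For a finite collection of weights $\Sigma$ with product $\Pi_\Sigma$, put $\HH_\Sigma=\HH\cap\Pi_\Sigma^{-1}\HH\Pi_\Sigma$. In \cite[Remark 2.9]{Cr} it is asked whether $\HH_\Sigma$ always has a triangular $S$-basis with certain leading terms.

\begin{proposition}
Let $\GG=GL_3\times\C^*$, $S=\C[t_1,t_2,t_3,\epsilon]$ and $\Sigma=\{t_1+\epsilon,\ 2t_2+\epsilon,\ 3t_3+\epsilon\}$. Then $\HH_\Sigma$ is not a free left $S$-module.
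\end{proposition}

\begin{proof}
Let $\Delta$ be the product of the positive roots, and put $P_w=\prod_{w(i)\ne i}(it_{w(i)}+\epsilon)$. Write $f_w=(-1)^{\ell(w)}\phi_w/\Delta$. The local description of $g^{-1}\HH g$ in the previous proof applies to $g=\Pi_\Sigma$. It identifies $\HH_\Sigma$ with the graded module
$$\{(\phi_w)\in S^6\mid\phi_w\equiv\phi_{s_\alpha w}\!\!\pmod\alpha,\ \ P_w\text{ divides }\phi_w\}.$$
If this module is free, it has a homogeneous basis. Localizing at height one primes shows that the determinant of such a basis is a scalar multiple of $\Delta^3\prod_wP_w$. So the six degrees add up to $9+12=21$.

Let $\phi$ be an element of degree at most $3$. By the congruences, all $\phi_w$ have the same coefficient of $\epsilon^3$. Subtracting a multiple of the element $(w(\Pi_\Sigma))_w$, we may assume that this coefficient is zero. Then $\phi_w=0$ for both $3$-cycles. For a transposition $w$, it follows that $\phi_w$ is divisible by $P_w$ and by two distinct roots, so $\phi_w=0$. Hence $\Delta$ divides $\phi_1$. The module therefore vanishes in degrees below $3$ and has dimension $2$ in degree $3$. The degrees of a basis would add up to at least $2\cdot3+4\cdot4=22$, a contradiction.
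\end{proof}

\section{Geometric construction of $\A_M$}\label{section_finite}

Let $\GG=G$, and let $A$ denote $H^G_\bullet(Z)$ or $K^G(Z)$, with coefficients in $\Bbbk$ and the convolution product. In $K$-theory we assume, as in \cite{Cr}, that the derived group of $G$ is simply connected.

\begin{theorem}\label{finite_main}
Let $(V,M)$ be any pair, and let $\bar S=S/I$ be a specialization. There is an injective ring homomorphism $A/IA\to\bar S^\circ_M[W]$ with the following properties.
\begin{enumerate}
\item[(a)] If the positive roots are pairwise coprime in $\bar S$, its image is $\A_M(\bar S)$. In particular, $A\cong\A_M$ in homology over $\C$, and in $K$-theory over $\Z$ or $\C$.
\item[(b)] If every $E_w$ is non-zero and coprime to every root in $\bar S$, then $\theta$ induces an isomorphism
$$A/IA\cong\{f\in\bar\HH\mid f_w\in E_w\bar S^\circ\text{ for all }w\}.$$
In particular, this holds for $I=0$ and all our coefficient rings if $G$ contains dilations.
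\end{enumerate}
\end{theorem}

\begin{corollary}\label{finite_criterion}
Let $\Bbbk=\C$. The following are equivalent: $(V,M)$ is weakly gluable; $\theta:A\to\HH_M$ is an isomorphism; $A$ and $\HH_M$ are isomorphic as abstract rings.
\end{corollary}

\begin{proof}
By Theorems \ref{criterion} and \ref{finite_main}, it remains to show that the third condition implies the second. Let $R=S^W$. The ring $\HH_M$ is an $R$-order in the central simple $Q^W$-algebra $Q[W]$, so it is prime. If $A\cong\HH_M$, then the finite dimensional algebra $A\otimes_RQ^W$ is prime, hence simple. Thus $\theta$ is injective, and $\theta(A)\subset\HH_M$ are two orders with center $R$.

For such an order $\Lambda$, let $\Lambda^\#$ be its dual under the reduced trace form. Put $\operatorname{disc}(\Lambda)=\sum_{\mathfrak q}\length(\Lambda^\#/\Lambda)_{\mathfrak q}$, where $\mathfrak q$ runs over the height one primes of $R$. This integer depends only on the ring $\Lambda$. Hence
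$$0=\operatorname{disc}(\theta(A))-\operatorname{disc}(\HH_M)=2\sum_{\mathfrak q}\length(\HH_M/\theta(A))_{\mathfrak q}.$$
By Lemma \ref{cells} below, $\theta(A)$ is free over $S$, so it is the intersection of its localizations at the primes $\mathfrak q$. It follows that $\theta(A)=\HH_M$.
\end{proof}

\begin{remark}
Let $(V,M)=(\mathfrak g,\mathfrak n)$ in homology, without dilations. Then $E_w=\pm\Delta_w$ and $E'_w=\Delta_w$, so the pair is weakly gluable, but it is not gluable unless $G$ is a torus. All $\kappa_{\alpha,w}$ vanish modulo $\alpha$, and we obtain $A\cong S\rtimes W=\HH_M$.

For $G=SL_3\times\Cdil$, take $V=\mathfrak{sl}_3$ and $M=\mathfrak n\oplus\C h$, where $h$ is a non-zero diagonal element. The line $\C h$ is not $W$-stable. By Theorem \ref{many_copies}, $\theta(A)$ is not an intersection of conjugates of $\HH$.
\end{remark}

\begin{corollary}\label{explicit_basis}
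Suppose that $G$ contains dilations, and work in homology. The algebra $\theta(A)$ has a unique basis of the form
$$C_w=E_wD_w+\sum_{y<w}g_{w,y}D_y,\qquad g_{w,y}\in S,\quad\deg_\epsilon g_{w,y}<\deg_\epsilon E_y .$$
If $h$ is the coefficient of $[y]$ in $E_wD_w+\sum_{y<z<w}g_{w,z}D_z$, then $g_{w,y}$ is the remainder of $-\Delta_yh$ on division by $E_y$, as polynomials in $\epsilon$.
\end{corollary}

\begin{proof}
Each $E_y$ is monic in $\epsilon$. Start with the basis $\theta(b_w)$ of Lemma \ref{cells}, and reduce the coefficients of the $D_y$ in decreasing order by subtracting multiples of $\theta(b_y)$. This proves existence. The coefficient of $[y]$ in $C_w$ is $h+g_{w,y}/\Delta_y$, and it lies in $E_yS^\circ$. This gives the formula, and hence uniqueness.
\end{proof}

The elements $\theta^{-1}(C_w)$ reduce to a basis of $A/IA$ for every specialization, including those with $\epsilon=0$. So all these algebras can be computed from the numbers $d_\lambda(w)$.

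\subsection*{Proof of Theorem \ref{finite_main}}

Let $\R=\{(gB,m)\mid m\in M\cap gM\}$, a closed subvariety of $\tM$. Since $Z\cong G\times^B\R$, we may identify $A$ with the $T$-equivariant homology, or $K$-theory, of $\R$. Pushforward to $\tM$, followed by the Thom isomorphism, gives an $S$-linear map
$$\theta_0:A\to\HH .$$
This map is a ring homomorphism for every pair. See \cite[Lemma 3.9 and Proposition 3.10]{Cr}, where gluability is not used, and \cite[\S5.4]{CG} for $K$-theory. The statement over $\Z$ follows from the one over $\C$, because the groups involved are torsion-free.

Let $X_w\subset G/B$ be the Schubert cell and $\R_w$ its preimage in $\R$. Let $b_w\in A$ be the class of the closure of $\R_w$. Let $r_w\in A$ be the class of the fiber $M\cap wM$ over the point $wB$.

\begin{lemma}\label{cells}
The $b_w$ form a basis of $A$ over $S$, and the $r_w$ form a basis of $S^\circ\otimes_SA$ over $S^\circ$. Moreover,
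$$b_w\in\Delta_w^{-1}r_w+\sum_{y<w}S^\circ r_y,\qquad\theta_0(r_w)=E_w[w].$$
\end{lemma}

\begin{proof}
The cell $X_w$ is a linear representation of $T$, whose weights are the $\alpha\in\Phi_+$ with $s_\alpha w<w$. As it is a single $B$-orbit, $\R_w\to X_w$ is an equivariant vector bundle. By the cellular fibration lemma \cite[\S5.5]{CG}, the $b_w$ form a basis, and the classes supported over $\overline{X_w}$ are spanned by the $b_y$ with $y\le w$. The class of the origin in $X_w$ is $\Delta_w[X_w]$. Pulling back, we see that $r_w$ restricts to $\Delta_w[\R_w]$ on $\R_w$. So $r_w\in\Delta_wb_w+\sum_{y<w}Sb_y$, and we invert this triangular system.

In the fiber $wM$ of $\tM$, the class of the subspace $M\cap wM$ is $E_w[wM]$. The Thom isomorphism sends $[wM]$ to the class of the point $wB$. This gives the last formula.
\end{proof}

Thus $A$ is an $S$-submodule of $S^\circ_M[W]$, and $\theta_0$ is the restriction of $\theta$.

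\begin{lemma}\label{contained}
For every pair, $A$ is a subring of $S^\circ_M[W]$, and $A\subset\A_M$.
\end{lemma}

\begin{proof}
Suppose first that $G$ contains dilations. Then each $E_w$ is non-zero and coprime to the roots. So $\theta$ is injective, and $A$ is a subring because $\theta$ and $\theta_0$ are both multiplicative. Since $\theta(A)\subset\HH$, Lemma \ref{two_directions}(b) gives $A\subset\A_M$.

In general, apply this to $\widetilde G=G\times\Cdil$, with coefficient ring $\widetilde S$ and convolution algebra $\widetilde A$. Forgetting the action of $\Cdil$ is a ring homomorphism $\widetilde A\to A$. It lies over the map $\widetilde S\to S$ given by $x_\epsilon\mapsto0$, and it preserves the classes $b_w$ and $r_w$. In particular, it is surjective. The structure constants of the twisted algebra and the factors $\kappa_{\alpha,w}$ for $\widetilde G$ are products of non-negative powers of the $x_{\lambda+\epsilon}$, and they specialize to those for $G$. Also $\widetilde S^\circ$ maps to $S^\circ$, and $\widetilde S^\alpha$ maps to $S^\alpha$. So both assertions pass from $\widetilde A$ to $A$.
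\end{proof}

\begin{proof}[Proof of Theorem \ref{finite_main}]
The ideal $I$ is generated by central elements of $S^\circ_M[W]$. By Lemma \ref{contained}, we get a ring homomorphism $A/IA\to\bar S^\circ_M[W]$ with image in $\A_M(\bar S)$. It is injective, because the basis $\{b_w\}$ is triangular. Part (a) now follows from Lemma \ref{leading}.

In (b), $\theta$ is injective and maps $A/IA$ into the right hand side. Let $f$ lie in the right hand side, and let $w$ be maximal in its support. By \eqref{Dw}, $g=\Delta_wf_w$ lies in $\bar S$. It also lies in $E_w\bar S^\circ$, so $E_w$ divides $g$ in $\bar S$, by coprimality. Subtract $(g/E_w)\theta(b_w)$ from $f$, and conclude by induction as in Lemma \ref{leading}.
\end{proof}

\section{The affine case}\label{section_affine}

Let $\GG=(G(\K)\rtimes\Crot)\times F$, and let $\hbar$ be the identity character of $\Crot$. The torus $F$ carries the flavor parameters and the dilations, if there are any. For a pair $(V,M)$, let $\R$ be the variety of triples $\{(g\BB,m)\mid m\in M\cap gM\}$. Let $A$ be its $\BB$-equivariant Borel--Moore homology or $K$-theory, with the convolution product, as in \cite{BFN} and \cite[\S4]{Cr}. We keep the assumption on the derived group in $K$-theory.

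\begin{theorem}\label{affine_main}
Theorem \ref{finite_main} and Corollary \ref{explicit_basis} hold in affine type, for every pair $(V,M)$. For $\Bbbk=\C$, the homomorphism $\theta:A\to\HH_M$ is an isomorphism if and only if the pair is weakly gluable.
\end{theorem}

\begin{remark}\label{flavors}
In homology over $\C$, the positive roots $\alpha+n\hbar$ remain pairwise coprime after setting $\hbar=1$ and assigning arbitrary complex values to the flavor parameters. So part (a) applies to all these specializations. If $\GG$ contains dilations, part (b) applies to the specialization $\hbar=0$.
\end{remark}

\subsection*{Spherical case}

Here we work in homology over $\C$. Let $W_0$ be the Weyl group of $G$, so that $W=X_*(T)\rtimes W_0$. Assume that $M$ is stable under $\PP=(G(\OO)\rtimes\Crot)\times F$. Then $r_vr_w=r_{vw}$ and $r_wr_v=r_{wv}$ for $v\in W_0$, so $e=|W_0|^{-1}\sum_{v\in W_0}r_v$ is an idempotent. We also write $e$ for $\theta(e)$. The convolution algebra $H^\PP_\bullet(\R_\PP)$ over the affine Grassmannian is isomorphic to $eAe$, with no hypothesis on the pair; see \cite[Corollary 6.3]{GKO} and the proof of \cite[Corollary 4.5]{Cr}.

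For $\mu\in X_*(T)$, let $t^\mu\in W$ be the translation and put $r_\mu=r_{t^\mu}$. The group $W$ acts on $W/W_0=X_*(T)$.

\begin{corollary}\label{spherical}
\begin{enumerate}
\item[(a)] The algebra $H^\PP_\bullet(\R_\PP)$ consists of the elements $(\sum_\mu c_\mu r_\mu)e$, with $c_\mu\in S^\circ$ and $c_{v\mu}=v(c_\mu)$ for $v\in W_0$, which satisfy the following for each $\beta\in\Phi_+$. The $c_\mu$ have at most simple poles along $\beta$; there is no pole if $s_\beta\mu=\mu$; and
$$\Res_\beta c_{s_\beta\mu}+\kappa_{\beta,t^\mu}\Res_\beta c_\mu=0\qquad\text{if }s_\beta\mu\ne\mu\text{ and }s_\beta t^\mu<t^\mu .$$
The same description holds for $\hbar=1$ and arbitrary values of the flavors.
\item[(b)] The map $\theta:H^\PP_\bullet(\R_\PP)\to e\HH_Me$ is an isomorphism if and only if the pair is weakly gluable.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $eAe=\A_M\cap eS^\circ_M[W]e$. The elements of $eS^\circ_M[W]e$ are the sums $(\sum c_\mu r_\mu)e$ with $c_{v\mu}=v(c_\mu)$, and the coefficient of $r_w$ in such a sum is $c_\mu/|W_0|$ for $w\in t^\mu W_0$. If $s_\beta\mu=\mu$, then $s_\beta wM=wM$, so the factor $\kappa$ is $1$, and \eqref{R} says that $2c_\mu\in S^\beta$. If $s_\beta\mu\neq\mu$, then the sign of $w^{-1}\beta$ and the factor $\kappa_{\beta,w}$ are constant on $t^\mu W_0$. Together with Remark \ref{flavors}, this proves (a).

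The classes $b_v$ for $v\in W_0$ span the nil-Hecke algebra $\End_{S^{W_0}}(S)$ inside $A$. This is a matrix algebra over $S^{W_0}$, in which $e$ has rank one. So $AeA=A$. The kernel and cokernel of $\theta:A\to\HH_M$ are $A$-bimodules, and such a bimodule $J$ vanishes if and only if $eJe$ does. Now (b) follows from Theorem \ref{affine_main}.
\end{proof}

For $(V,M)=(N(\K),N(\OO))$, with $N$ a finite dimensional representation of $G$, the algebra $H^\PP_\bullet(\R_\PP)$ is the quantized Coulomb branch. Part (a) extends \cite[Theorem 3.1]{Kly} to all flavors. The criterion in part (b) becomes explicit.

\begin{corollary}
Let $F$ be trivial. The quantized Coulomb branch of $(G,N)$ is mapped isomorphically onto $e\HH_Me$ if and only if the following holds. Whenever a line in $\QQ\otimes X^*(T)$ contains weights of $N$ on both sides of the origin, it contains a root of $G$ and exactly two non-zero weights of $N$, counted with multiplicity.
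\end{corollary}

\begin{proof}
For $w\in t^\mu W_0$, with $\xi$ running over the weights of $N$,
$$E_w=\prod_\xi\ \prod_{\langle\xi,\mu\rangle\le n<0}(\xi+n\hbar),\qquad E'_w=\prod_\xi\ \prod_{0\le n<\langle\xi,\mu\rangle}(\xi+n\hbar).$$
Consider a line with weights on both sides, and a non-zero weight $\xi$ on it. Choose $n>0$ such that $cn\in\Z$ for every weight $c\xi$, and choose $\mu$ with $\langle\xi,\mu\rangle>n$. The multiplicities of $\xi+n\hbar$ in $E'_w$ and $E_w$ are the numbers of weights on the two open rays of the line. So weak gluability implies the stated condition.

Conversely, assume the condition. A common factor of $E_w$ and $E'_w$ has the form $\xi+n\hbar$, where $0<n<\langle\xi,\mu\rangle$ and the line $\QQ\xi$ has weights on both sides. This factor has multiplicity one in each product. Write $\xi=c\alpha$, with $\alpha$ a root and $c>0$. The non-zero weights on the line are $\pm c\alpha$, and $(c-1)\alpha$ is also a weight, so $c\in\{\frac12,1\}$. Hence $\beta=\alpha+(n/c)\hbar$ is a positive affine root. The coefficient of $\hbar$ in $w^{-1}\beta$ is $n/c-\langle\alpha,\mu\rangle<0$, so $\beta$ divides $\Delta_w$.
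\end{proof}

Gluability means that no such line exists. The weaker condition above also holds for the adjoint representation, and for the vector representations of $Sp_{2n}$ and $SO_{2n+1}$. It fails for the vector representation of $SO_{2n}$, and for two copies of $\C^2$ when $G=SL_2$.

\subsection*{Proof of Theorem \ref{affine_main}}

Let $Y\subset\GG/\BB$ be a finite union of Schubert varieties. Choose a closed $\BB$-stable subspace $M^0\subset M$ of finite codimension with $gM^0\subset M$ for all $g\BB\in Y$. Let $\mathcal E$ be the restriction to $Y$ of the finite rank bundle $\GG\times^\BB(M/M^0)$. Let $\R_Y\subset\mathcal E$ be the closed subvariety on which the map $[g,m]\mapsto gm\in V/M$ vanishes. By definition, $A$ is the direct limit over $Y$ of the $\TT$-equivariant homology, or $K$-theory, of $\R_Y$. Different choices of $M^0$ are identified by smooth pullback.

Pushforward to $\mathcal E$ and the Thom isomorphism define $\theta_0:A\to\HH$. This is a ring homomorphism for every pair, by \cite[Lemma 4.7 and Proposition 4.8]{Cr} and their $K$-theoretic analogues; compare \cite[Lemma 5.11]{BFN}. We need this fact only to see that our bijections preserve products.

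Over a cell $X_w\subset Y$, the variety $\R_Y$ is a vector bundle. Its fiber at $w\BB$ is $(M\cap wM)/wM^0$, and the quotient of $\mathcal E_w=wM/wM^0$ by this fiber is $wM/(M\cap wM)$. The cell $X_w$ is again a representation of $\TT$ with Euler class $\Delta_w$. So the proof of Lemma \ref{cells} applies to $\R_Y\subset\mathcal E$. The classes $b_w$ and $r_w$ are compatible with changing $M^0$ and enlarging $Y$, so the lemma holds for $A$.

The proofs of Lemma \ref{contained}, Theorem \ref{finite_main} and Corollary \ref{explicit_basis} use only Lemma \ref{cells}, the homomorphism $\theta_0$, restriction of equivariance from $\GG\times\Cdil$ to $\GG$, and Lemmas \ref{two_directions} and \ref{leading}. The last two were proved in both types. The inductions terminate because Bruhat intervals are finite. The final assertion follows from Theorem \ref{criterion}. \qed

\end{document}
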